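\documentclass[doublecol]{epl2}

\usepackage{amsmath}
\usepackage{amssymb}

\title{Regular breathers at the nonlinear stage of the two-stream instability in strongly quantum plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The nonlinear stage of the quantum two-stream instability
is solved for large values of the quantum parameter $H$, with no
expansion in the wave amplitude. For two cold streams the problem
reduces to the focusing nonlinear Schr\"{o}dinger equation. For a
general velocity distribution, every unstable mode of the limiting
model continues to an explicit regular breather, whose peak
potential depends only on the wave number and the growth rate. For
simple nonresonant modes, which include all unstable modes of two
cold streams, we prove that the full Wigner-Poisson system follows
this breather through growth, saturation and decay, with an error
$O(1/H)$ in the potential. The blow-up predicted by the elliptic
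nonlinear string equation is thus replaced by a return to the
initial streams. The fastest mode of two symmetric streams with
velocities $\pm v_{0}$ peaks at $e\varphi=2(1+\sqrt{2})mv_{0}^{2}$.}

\begin{document}

\maketitle

\section{Introduction}
Interpenetrating electron streams amplify electrostatic waves, and
a basic question about this instability is how the growth ends. In
a quantum plasma the answer depends on the parameter
$H=\hbar\omega_{p}/(mv_{0}^{2})$, where $\omega_{p}$ is the plasma
frequency, $m$ is the electron mass and $v_{0}$ is the stream
velocity. Haas \textit{et al.} \cite{Haas2000} formulated the
problem as a multistream Schr\"{o}dinger-Poisson system, found its
unstable bands and simulated its evolution. The linear theory was
then extended to warm distributions \cite{Haas2001,Anderson2002},
and the physical range of the cold model was examined in ref.
\cite{Haas2009}. The nonlinear regime has been studied mainly
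through stationary states \cite{Haas2000,HaasShukla2008},
quasilinear theory \cite{Haas2008} and simulations (see ref.
\cite{Christlieb2026} for recent ones). An analytical description
of the evolution itself was proposed by Lashkin \cite{Lashkin2020}.
Keeping the quadratic nonlinearity in the long-wave limit, he
obtained the elliptic nonlinear string (ENS) equation and two exact
solutions of it, a growing mode and a pulsating soliton. Both
become infinite in a finite time. As he noted, the reduced model
then fails, and the saturation level could only be estimated as
$e\varphi\sim mv_{0}^{2}$.

In this Letter we find the whole cycle of growth, saturation and
decay for $H\gg1$, for cold or warm streams, and prove that it
occurs in the full model. Several tools come from other fields. An
incompressible two-component quantum fluid is known to obey the
Landau-Lifshitz equation \cite{Lamacraft2008,Chern2016}, and the
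instability of its spin helix was discussed in ref.
\cite{Lamacraft2008}. In one dimension that equation is equivalent
to the nonlinear Schr\"{o}dinger (NLS) equation
\cite{Hasimoto1972,Lakshmanan1977}, whose breathers
\cite{Akhmediev1986,Kuznetsov1977} have been carried over to spin
chains \cite{Rahul2020}. Solvable self-consistent potentials of the
time-dependent Schr\"{o}dinger equation, of the type used below,
were constructed by Dubrovin \textit{et al.} \cite{Dubrovin1988}.
Our proof adapts the modulated energy method
\cite{Brenier2000,Puel2002} and Grenier's high-order approximation
of unstable solutions \cite{Grenier2000}. In ref. \cite{Puel2002}
the limit is a classical fluid, whereas here the quantum dispersion
survives and there are many streams. To our knowledge, the
resulting solution of the plasma problem, its saturation law and
the error bounds are new.

\section{Model equation}
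Let the equilibrium velocity distribution be a probability measure
$f(dv)$ with finite moments of all orders. We measure velocity in
units of $v_{0}$, length in $\hbar/(mv_{0})$ and time in
$\hbar/(mv_{0}^{2})$, and put $U=-e\varphi/(mv_{0}^{2})$ and
$\epsilon=1/H$, where $\varphi$ is the electrostatic potential.
Each stream has a wave function $\psi(x,t;v)$. We regard $\psi$ as
a vector labelled by $v$, with
\begin{equation}
\chi^{\dagger}\psi=\int\bar{\chi}\psi\,f(dv),\qquad
|\psi|^{2}=\psi^{\dagger}\psi .
\end{equation}
With immobile ions, the multistream model \cite{Haas2000} is
\begin{equation}
\label{SP} i\psi_{t}+\tfrac12\psi_{xx}=U\psi,\qquad
-\epsilon^{2}U_{xx}=\rho-\langle\rho\rangle ,
\end{equation}
where $\rho=|\psi|^{2}$. The Wigner function of this mixture solves
the Wigner-Poisson system. We take $U$ and $\mathrm{e}^{-ivx}\psi$
to be periodic in $x$, write $\langle\cdot\rangle$ and $\|\cdot\|$
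for the average and the $L^{2}$ norm over a period, and fix
$\langle U\rangle=0$. Since $\sup|U_{x}|\leqslant2H^{2}\|\psi\|^{2}$
and $\|\psi\|$ is conserved, the usual iteration gives global
solutions which depend continuously on the data in $L^{2}$ and
remain smooth if the data are smooth. The current
$J=\mathrm{Im}\,\psi^{\dagger}\psi_{x}$ satisfies
\begin{gather}
\label{ampere} \rho_{t}+J_{x}=0,\qquad
\epsilon^{2}U_{xt}=J-\langle J\rangle,\\
\label{momentum}
J_{t}+\left(|\psi_{x}|^{2}-\tfrac14\rho_{xx}\right)_{x}=-\rho U_{x},
\end{gather}
and the energy $\|\psi_{x}\|^{2}+\epsilon^{2}\|U_{x}\|^{2}$ is
conserved.

The equilibrium is $\psi^{0}=\exp(ivx-iv^{2}t/2)$, $U=0$, and its
dispersion relation is
\begin{equation}
\label{disp} \Delta(\omega,k)\equiv
\int\frac{f(dv)}{(\omega-kv)^{2}-k^{4}/4}=\epsilon^{2}.
\end{equation}
For two equal cold streams with $v=\pm1$ and $H>1$, the unstable
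band is $0<k<2$ \cite{Haas2000}. The rescaled wave number of ref.
\cite{Lashkin2020} is $K=k/H$, so the whole band consists of long
waves, $K\ll1$, precisely when $H\gg1$.

We therefore set $\epsilon=0$; this step will be justified below.
The Poisson equation becomes the constraint $\rho=1$. Then $J$ is
uniform by eq. (\ref{ampere}) and constant by the average of eq.
(\ref{momentum}). Equation (\ref{momentum}) now gives $U$, and we
obtain the closed system
\begin{gather}
i\psi_{t}+\tfrac12\psi_{xx}=U\psi,\qquad|\psi|=1,\nonumber\\
U=\langle|\psi_{x}|^{2}\rangle-|\psi_{x}|^{2}.\label{limit}
\end{gather}
The potential and the density perturbations of the separate streams
may be of order unity.

For two cold streams, eq. (\ref{limit}) reduces to one scalar
equation. We pass to the frame where $J=0$ and absorb the square
roots of the density fractions $n_{1,2}$ into
$\psi=(\psi_{1},\psi_{2})$. The vectors $\psi$ and
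$\psi^{\perp}=(-\bar{\psi}_{2},\bar{\psi}_{1})$ are orthonormal,
and $\psi^{\dagger}\psi_{x}=0$. In terms of the Wronskian
$q=\psi_{1}\psi_{2x}-\psi_{2}\psi_{1x}$ we have
\begin{gather}
\psi_{x}=q\psi^{\perp},\qquad
\psi_{t}=\tfrac{i}{2}q_{x}\psi^{\perp}-i\Phi\psi,\nonumber\\
\psi^{\perp}_{x}=-\bar{q}\psi,\qquad
\psi^{\perp}_{t}=\tfrac{i}{2}\bar{q}_{x}\psi+i\Phi\psi^{\perp},
\label{frame}
\end{gather}
where $\Phi=U+|q|^{2}/2=\nu-|q|^{2}/2$ and
$\nu=\langle|q|^{2}\rangle$. The component of $\psi_{xt}=\psi_{tx}$
along $\psi$ holds identically, and the component along
$\psi^{\perp}$ is $q_{t}=\tfrac{i}{2}q_{xx}-2i\Phi q$. Thus $\nu$
is constant, and after removing the factor $\mathrm{e}^{-2i\nu t}$
from $q$ we get
\begin{equation}
\label{NLS} iq_{t}+\tfrac12q_{xx}+|q|^{2}q=0,\qquad
\frac{e\varphi}{mv_{0}^{2}}=|q|^{2}-\nu .
\end{equation}
Conversely, a solution of eq. (\ref{NLS}) makes eqs. (\ref{frame})
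compatible and so determines $\psi$.

The focusing NLS equation (\ref{NLS}) takes the place of the ENS
equation. Streams whose velocities differ by $2$ correspond to a
plane wave with $|q|^{2}=4n_{1}n_{2}$. The two-stream instability
is the modulational instability of this wave, with growth rate
\begin{equation}
\label{growth} \gamma(k)=k\sqrt{4n_{1}n_{2}-k^{2}/4},
\end{equation}
as also follows from $\Delta=0$. For $n_{1}=n_{2}$ this is the
growth rate of the ENS equation at $H\gg1$. However, the
conservation laws of eq. (\ref{NLS}) \cite{Zakharov1972} keep every
smooth periodic solution bounded for all time, together with its
derivatives.

\section{Regular nonlinear solutions}
We return to a general distribution $f$. Let $k>0$, and let
$\omega$ be any root of $\Delta(\omega,k)=0$ with
$\gamma=\mathrm{Im}\,\omega>0$. Put $w=\omega/k-v$, $h=k/2$ and
\begin{equation}
\label{ABP} A=\frac{w+h}{w-h},\quad B=\frac{\bar{w}-h}{\bar{w}+h},
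\quad P=1+\frac{k^{4}}{4\gamma^{2}}.
\end{equation}
Then eq. (\ref{limit}) has the exact solution
\begin{gather}
\psi_{*}=\psi^{0}g/\tau,\qquad U_{*}=-(\ln\tau)_{xx},\nonumber\\
\tau=1-\zeta-\bar{\zeta}+P\zeta\bar{\zeta},\nonumber\\
g=1-A\zeta-B\bar{\zeta}+PAB\zeta\bar{\zeta},\label{breather}
\end{gather}
where $\zeta=\exp i(kx-\omega t)$. It has no singularities, because
$P>1$ and $\tau\geqslant(1-P^{-1/2})(1+P\zeta\bar{\zeta})$.

To verify it, we write the Schr\"{o}dinger equation in Hirota's
bilinear form \cite{Hirota2004},
$(iD_{t}+ivD_{x}+\tfrac12D_{x}^{2})\,g\cdot\tau=0$. The operator
multiplies a product of two exponentials by
\begin{equation}
F(\Omega,\kappa)=\Omega-\kappa v-\kappa^{2}/2,
\end{equation}
where $\Omega$ and $\kappa$ are the differences of their
frequencies and wave numbers. The terms in $\zeta$ and
$\zeta\bar{\zeta}^{2}$ vanish because
$AF(\omega,k)+F(-\omega,-k)=0$. Those in $\bar{\zeta}$ and
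$\zeta^{2}\bar{\zeta}$ vanish because
$BF(-\bar{\omega},-k)+F(\bar{\omega},k)=0$. Since $F(0,0)=0$, only
the term in $\zeta\bar{\zeta}$ remains. It requires
\begin{gather}
P(w-\bar{w})(AB-1)+A(w+\bar{w}-2k)\nonumber\\
-B(w+\bar{w}+2k)=0 .
\end{gather}
On multiplication by $(w-h)(\bar{w}+h)$ this becomes
$P(w-\bar{w})^{2}=(w-\bar{w})^{2}-k^{2}$, which holds because
$w-\bar{w}=2i\gamma/k$.

It remains to check the constraint. Let
$d=A+A^{-1}-2=k^{2}/(w^{2}-h^{2})$ and note that $\bar{B}=1/A$. The
coefficient of $\zeta\bar{\zeta}$ in $g\bar{g}-\tau^{2}$ is
\begin{gather}
\frac{P(AB-1)^{2}+(A-B)^{2}}{AB}\nonumber\\
=k^{2}\frac{P(w-\bar{w})^{2}+(w+\bar{w})^{2}}
{(w^{2}-h^{2})(\bar{w}^{2}-h^{2})}=2(d+\bar{d}).
\end{gather}
The other coefficients are read off directly, and we find
\begin{equation}
g\bar{g}-\tau^{2}=-2\,\mathrm{Re}\left[d\,\zeta\,
(1-2\bar{\zeta}+P\bar{\zeta}^{2})\right].
\end{equation}
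Since $\int d\,f(dv)=k^{4}\Delta(\omega,k)=0$, we have
$|\psi_{*}|=1$. Thus the linear dispersion relation alone makes the
wave self-consistent at every amplitude.

With $X=kx-t\,\mathrm{Re}\,\omega$ and $T=\gamma t+\ln\sqrt{P}$,
the potential is
\begin{equation}
\label{potential} \frac{e\varphi}{mv_{0}^{2}}=
k^{2}\frac{\sqrt{P}\cosh T\cos X-1}{(\sqrt{P}\cosh T-\cos X)^{2}}.
\end{equation}
It starts as the linear mode, reaches its largest value
$k^{2}/(\sqrt{P}-1)$ at $X=T=0$, and then decays. As
$t\rightarrow+\infty$, $g/\tau$ tends to the phase factor
$AB=A/\bar{A}$, so every stream recovers its density and velocity.
With $k$ and $\gamma$ in dimensional units, the saturation law is
\begin{equation}
\label{saturation} e\varphi_{\max}=2\hbar\gamma
\left(\Gamma+\sqrt{1+\Gamma^{2}}\right),\qquad
\Gamma=\frac{2m\gamma}{\hbar k^{2}} .
\end{equation}
The distribution enters only through $\gamma$. For $\Gamma\gg1$ we
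get the trapping scaling $e\varphi_{\max}\approx8m\gamma^{2}/k^{2}$,
and for $\Gamma\ll1$ we get $e\varphi_{\max}\approx2\hbar\gamma$.

For two symmetric cold streams, eq. (\ref{potential}) is the
intensity $|q|^{2}-1$ of the Akhmediev breather
\cite{Akhmediev1986}. With $\beta=\sqrt{1-k^{2}/4}$,
\begin{equation}
\label{symmetric} P=\beta^{-2},\qquad
e\varphi_{\max}=4\beta(1+\beta)mv_{0}^{2}.
\end{equation}
The peak is below $8mv_{0}^{2}$ for all $k$ and equals
$2(1+\sqrt{2})mv_{0}^{2}$ for the fastest mode, $k=\sqrt{2}$.

Up to a constant factor, the growing solution of ref.
\cite{Lashkin2020} also has the form (\ref{potential}). At $H\gg1$,
however, it has $P=(1-k^{2})\beta^{-2}<1$, and this causes its
blow-up. The meaning of the difference is seen by expanding eq.
(\ref{potential}) in $a=2k^{2}\mathrm{e}^{\gamma t}$,
\begin{gather}
\frac{e\varphi}{mv_{0}^{2}}=a\cos X+\frac{a^{2}}{k^{2}}\cos2X
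\nonumber\\
+\frac{a^{3}}{4k^{4}}\left[3\cos3X-(P-1)\cos X\right]+\dots
\end{gather}
The sign of $P-1$ decides whether the cubic self-action slows or
accelerates the growth, and no rescaling of $\varphi$ changes it.
The ENS equation, which has only a quadratic nonlinearity, gives
this term the wrong sign.

The pulsating soliton also has a regular counterpart. On the whole
line, the Kuznetsov-Ma solution \cite{Kuznetsov1977} of eq.
(\ref{NLS}) gives
\begin{equation}
\label{KM} \frac{e\varphi}{mv_{0}^{2}}=\kappa^{2}
\frac{1+\sqrt{Q}\cos\Omega t\cosh\kappa x}
{(\sqrt{Q}\cos\Omega t+\cosh\kappa x)^{2}},
\end{equation}
with $\Omega=\kappa\sqrt{1+\kappa^{2}/4}$ and
$Q=(1+\kappa^{2}/4)^{-1}<1$. The singular soliton of ref.
\cite{Lashkin2020} has the same form with $Q>1$.

\section{Nonlinear solutions of the full model}
The limit $\epsilon\rightarrow0$ is singular, since eq. (\ref{SP})
has plasma oscillations of frequency $1/\epsilon$, and any error is
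amplified by the instability. We now show that the breather
nevertheless describes eq. (\ref{SP}). We assume that the root
$\omega$ is simple and nonresonant, that is,
\begin{equation}
\label{nonres} \Delta\big(j\omega-l\bar{\omega},(j-l)k\big)\neq0
\end{equation}
for all integers $j,l\geqslant0$ with $j\neq l$ and
$j+l\geqslant2$. The frequency in eq. (\ref{nonres}) has imaginary
part $(j+l)\gamma$, so the fastest mode of any distribution is
nonresonant. For two cold streams every unstable root is simple and
nonresonant, because $\gamma(k)/k$ in eq. (\ref{growth}) strictly
decreases.

For large $H$, eq. (\ref{disp}) has a simple root
$\omega_{H}=\omega+O(\epsilon^{2})$ with imaginary part
$\gamma_{H}$. From now on $\psi_{*}$ and $U_{*}$ are given by eq.
(\ref{breather}) with $\zeta=\exp i(kx-\omega_{H}t)$ and with $A$,
$B$, $P$ unchanged. Our main result is that there are constants
$H_{0}$, $C$ and $\Lambda$, depending only on $f$, $k$ and
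$\omega$, such that the following holds for all $H\geqslant H_{0}$.

(i) \textit{Equation (\ref{SP}) has a solution of period $2\pi/k$
such that, for all $x$ and $t$,}
\begin{equation}
\label{main} |U-U_{*}|\leqslant\frac{C}{H}E(t)^{2},\qquad
|\psi-\psi_{*}|\leqslant\frac{C}{H^{2}}E(t),
\end{equation}
\textit{where $E=\mathrm{e}^{\gamma_{H}t}$ for $t\leqslant0$ and
$E=\mathrm{e}^{\Lambda t}$ for $t\geqslant0$.}

(ii) \textit{Consider a box whose length is a multiple of $2\pi/k$,
and suppose that $\omega_{H}$ grows faster than every other root of
eq. (\ref{disp}) with a positive wave number allowed by the box.
Let $y_{0}\in L^{2}$ have a nonzero spectral projection on this
mode. As $\alpha\rightarrow+0$, the potential of the solution with
initial data $\psi^{0}(1+\alpha y_{0})$ converges, after shifts of
$x$ and $t$, to the potential in} (i)\textit{, uniformly in $x$ and
on bounded time intervals.}

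By (i), the first peak obeys eq. (\ref{saturation}) with relative
error $O(1/H)$. At $t=\ln H/(2\Lambda+\gamma)$ the potential has
fallen back to $O(H^{-\gamma/(2\Lambda+\gamma)})$. By (ii), this
cycle is produced by a generic weak perturbation.

The proof rests on a stability estimate whose growth rate does not
depend on $\epsilon$. Let
$\mathcal{L}_{U}=i\partial_{t}+\tfrac12\partial_{x}^{2}-U$.
Consider a pair $(\tilde{\chi},V)$ on $t\geqslant s$ which obeys
the boundary conditions, has $\langle V\rangle=0$, and is bounded
by $C_{0}$ together with its derivatives up to sixth order. Suppose
that the residuals
\begin{equation}
r_{1}=\mathcal{L}_{V}\tilde{\chi},\qquad
r_{2}=|\tilde{\chi}|^{2}-1+\epsilon^{2}V_{xx}
\end{equation}
are bounded in the same sense by $\delta(t)$. We claim that, for
small $\epsilon$ and $\sup\delta$, eq. (\ref{SP}) has a solution on
$t\geqslant s$ with
\begin{gather}
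|U-V|\leqslant CI/\epsilon,\qquad
I(t)=\int_{s}^{t}\mathrm{e}^{\lambda(t-t')}\delta(t')\,dt',
\nonumber\\
|\psi-\tilde{\chi}|\leqslant C(\delta+I)
+C\int_{s}^{t}(I+I^{2}/\epsilon)\,dt',\label{stability}
\end{gather}
where $C$ and $\lambda>0$ depend only on $C_{0}$ and the period.

We first adjust $\tilde{\chi}$ so that the field equations hold
exactly. Put $\sigma=1-\epsilon^{2}V_{xx}$,
$\tilde{J}=\mathrm{Im}\,\tilde{\chi}^{\dagger}\tilde{\chi}_{x}$ and
\begin{equation}
\chi=\frac{\sqrt{\sigma}\,\mathrm{e}^{i\theta}\tilde{\chi}}
{|\tilde{\chi}|},\qquad
\theta_{x}=\frac{\epsilon^{2}V_{xt}+J_{0}(t)}{\sigma}
-\frac{\tilde{J}}{|\tilde{\chi}|^{2}},
\end{equation}
where $J_{0}$ is chosen to make $\theta$ periodic, and
$\langle\theta\rangle=0$. The continuity equation for
$\tilde{\chi}$ reads
$(\tilde{J}-\epsilon^{2}V_{xt})_{x}
=2\,\mathrm{Im}\,\tilde{\chi}^{\dagger}r_{1}-r_{2t}$.
Hence $\theta_{x}=(J_{0}-\langle\tilde{J}\rangle)/\sigma+O(\delta)$,
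and averaging gives $J_{0}-\langle\tilde{J}\rangle=O(\delta)$. The
same bounds hold for the derivatives. Therefore
$\chi-\tilde{\chi}$, the new residual $r=\mathcal{L}_{V}\chi$ and
$r_{x}$ are all $O(\delta)$. With
$u=\mathrm{Im}\,\chi^{\dagger}\chi_{x}/\sigma$ we have exactly
\begin{equation}
\label{exactfield} |\chi|^{2}=\sigma=1-\epsilon^{2}V_{xx},\qquad
\epsilon^{2}V_{xt}=\sigma u-J_{0}.
\end{equation}

Let $\psi$ solve eq. (\ref{SP}) with $\psi(s)=\chi(s)$. We compare
$\psi$ with $\chi$ by means of two operators that annihilate
$\chi$. Put $b=\chi_{x}-iu\chi$, so that
$\chi^{\dagger}b=\sigma_{x}/2$, and define
\begin{gather}
S=\frac{b\chi^{\dagger}+\chi b^{\dagger}}{\sigma}
-\frac{\sigma_{x}}{2\sigma^{2}}\chi\chi^{\dagger},\nonumber\\
G=S+iu,\qquad\Pi=1-\chi\chi^{\dagger}/\sigma .
\end{gather}
Then $S$ is Hermitian, $G\chi=\chi_{x}$ and $\Pi\chi=0$. The
modulated energy is
\begin{equation}
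R^{2}=\|Z\|^{2}+\|Y\|^{2}+\epsilon^{2}\|W_{x}\|^{2},
\end{equation}
where $Z=\psi_{x}-G\psi$, $Y=\Pi\psi$ and $W=U-V$. Differentiation
gives
\begin{gather}
\mathcal{L}_{U}Z=-G_{x}Z+W_{x}\psi+\mathcal{B}_{1}\psi,\nonumber\\
\mathcal{L}_{U}Y=\Pi_{x}Z+\mathcal{B}_{2}\psi,\label{ZY}
\end{gather}
with the bounded operators
\begin{gather}
\mathcal{B}_{1}=V_{x}-iG_{t}-\tfrac12G_{xx}-G_{x}G,\nonumber\\
\mathcal{B}_{2}=i\Pi_{t}+\tfrac12\Pi_{xx}+\Pi_{x}G.
\end{gather}
The same calculation applied to $(\chi,V)$, for which $Z=Y=0$,
gives $\mathcal{B}_{1}\chi=Gr-r_{x}$ and
$\mathcal{B}_{2}\chi=-\Pi r$. Writing $\psi=Y+p\chi$ with
$p=\chi^{\dagger}\psi/\sigma$, we conclude that
$\|\mathcal{B}_{1,2}\psi\|\leqslant C(\|Y\|+\delta)$.

Now
$\tfrac12\partial_{t}\|Z\|^{2}
=\mathrm{Im}\int Z^{\dagger}\mathcal{L}_{U}Z\,dx$,
and likewise for $Y$. Only the term $W_{x}\psi$ in eq. (\ref{ZY})
could contribute a factor $1/\epsilon$. Because $S$ is Hermitian,
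$\mathrm{Im}\,Z^{\dagger}\psi=u\rho-J$, so this term contributes
$\int W_{x}(u\rho-J)\,dx$. By eqs. (\ref{ampere}) and
(\ref{exactfield}), the derivative of
$\epsilon^{2}\|W_{x}\|^{2}/2$ is $\int W_{x}(J-\sigma u)\,dx$. The
current cancels in the sum. Since $\rho-\sigma=-\epsilon^{2}W_{xx}$,
what remains is
\begin{equation}
\int uW_{x}(\rho-\sigma)\,dx
=\frac{\epsilon^{2}}{2}\int u_{x}W_{x}^{2}\,dx\leqslant CR^{2}.
\end{equation}
Thus $(R^{2})_{t}\leqslant2\lambda R^{2}+C\delta R$. As $R(s)=0$,
we get $R\leqslant CI$, and
$|W|\leqslant C\|W_{x}\|\leqslant CI/\epsilon$.

To estimate $\psi$, we use $Z=p_{x}\chi+Y_{x}-GY$ and
$\chi^{\dagger}Y_{x}=-\chi_{x}^{\dagger}Y$. Multiplication by
$\chi^{\dagger}$ gives $\|p_{x}\|\leqslant CR$, and then also
$\|Y_{x}\|\leqslant CR$. Hence $\psi=c\chi+O(R)$ uniformly in $x$,
where $c=\langle\chi^{\dagger}\psi\rangle$, $|c|\leqslant1$ and
$c(s)=1$. Furthermore,
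\begin{equation}
c_{t}=-i\langle W\chi^{\dagger}\psi\rangle
+i\langle r^{\dagger}\psi\rangle
=O(\epsilon R+R^{2}/\epsilon+\delta),
\end{equation}
because
$\langle W\sigma\rangle=-\epsilon^{2}\langle WV_{xx}\rangle$. This
proves eq. (\ref{stability}).

The rate $\lambda$ may exceed $\gamma$. To start from $s=-\infty$
we therefore need a residual that vanishes to high order in
$\zeta$. We put $\psi=\psi^{0}(1+y)$ and solve eq. (\ref{SP}) by
formal series
\begin{equation}
(y,U)=\sum_{j+l\geqslant1}(y_{jl}^{\epsilon},U_{jl}^{\epsilon})\,
\zeta^{j}\bar{\zeta}^{l},
\end{equation}
with $U_{10}^{\epsilon}=U_{01}^{\epsilon}=-k^{2}$. The term $(j,l)$
has frequency $\Omega=j\omega_{H}-l\bar{\omega}_{H}$ and wave
number $\kappa=(j-l)k$. For $j+l\geqslant2$ the equations are
\begin{gather}
F(\Omega,\kappa)\,y_{jl}^{\epsilon}=U_{jl}^{\epsilon}+\dots,
\nonumber\\
\kappa^{2}[\epsilon^{2}-\Delta(\Omega,\kappa)]\,
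U_{jl}^{\epsilon}=\dots,\label{recursion}
\end{gather}
where the dots denote terms determined by lower orders. Here
$|F|\geqslant(j+l)\gamma_{H}$ for all $v$. For $j\neq l$ the square
bracket is nonzero at small $\epsilon$, by eq. (\ref{nonres}). For
$j=l$ we take $U_{jj}^{\epsilon}=0$; the corresponding coefficient
of $\rho$ vanishes by the continuity equation, since
$\Omega\neq0$. Up to any fixed order $M$, the coefficients are thus
unique, bounded in $v$ and smooth in $\epsilon^{2}$ near zero. By
uniqueness, at $\epsilon=0$ they are the Taylor coefficients of the
breather (\ref{breather}).

Let $\eta(\zeta\bar{\zeta})$ be a smooth cutoff equal to $1$ near
$\zeta=0$, and set
\begin{gather}
\tilde{\chi}=\psi_{*}+\psi^{0}\eta\sum_{j+l\leqslant M}
(y_{jl}^{\epsilon}-y_{jl}^{0})\,\zeta^{j}\bar{\zeta}^{l},
\nonumber\\
V=U_{*}+\eta\sum_{j+l\leqslant M}
(U_{jl}^{\epsilon}-U_{jl}^{0})\,\zeta^{j}\bar{\zeta}^{l}.
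\label{approx}
\end{gather}
The residuals $r_{1}/\psi^{0}$ and $r_{2}$ are smooth functions of
$\epsilon^{2}$, $\zeta$ and $\bar{\zeta}$. They vanish at
$\epsilon=0$, and their Taylor series in $\zeta,\bar{\zeta}$ begin
at order $M+1$. Derivatives in $x$ and $t$ produce only powers of
$v$, which are integrable, and the operators
$\zeta\partial_{\zeta}$ and $\bar{\zeta}\partial_{\bar{\zeta}}$,
under which $g/\tau$ and $U_{*}$ stay bounded for all $\zeta$. We
can therefore take
\begin{equation}
\delta(t)=C_{M}\,\epsilon^{2}
\min\big(1,\mathrm{e}^{(M+1)\gamma_{H}t}\big).
\end{equation}
The added terms in eq. (\ref{approx}) are $O(\epsilon^{2})$, so
$C_{0}$, and hence $\lambda$, can be fixed independently of $M$. We
next choose $M\geqslant2\lambda/\gamma$, and finally $H_{0}$ large
enough. Uniformly in $s$, we then have
$I\leqslant C\epsilon^{2}\mathrm{e}^{(M+1)\gamma_{H}t}$ for
$t\leqslant0$ and $I\leqslant C\epsilon^{2}\mathrm{e}^{\lambda t}$
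for $t\geqslant0$. Since $V-U_{*}$ has no term linear in $\zeta$,
eq. (\ref{stability}) gives eq. (\ref{main}) on $t\geqslant s$ with
$\Lambda=2\lambda$. It also gives
\begin{equation}
\label{early} |\psi-\tilde{\chi}|\leqslant
C\mathrm{e}^{2\gamma_{H}t},\qquad s\leqslant t\leqslant0 .
\end{equation}

Now let $s\rightarrow-\infty$ at fixed $H$. By eq. (\ref{ampere})
and the conservation of mass and energy, $U_{x}$ and $U_{t}$ are
bounded uniformly in $s$. A subsequence of the potentials therefore
converges locally uniformly. By eq. (\ref{early}), the
corresponding wave functions are arbitrarily close to each other at
a sufficiently early time. Afterwards their $L^{2}$ distance grows
by at most $\|\psi\|$ times the time integral of the largest
difference of their potentials. They thus converge in $L^{2}$,
locally uniformly in $t$, to a solution satisfying eqs.
(\ref{main}) and (\ref{early}). This proves (i).

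To prove (ii), we fix $H$ and allow the constants to depend on it.
Equation (\ref{SP}) has the form $y_{t}=\mathsf{L}y+\mathsf{N}(y)$,
where $\mathsf{N}(0)=0$ and, on the unit ball of $L^{2}$,
\begin{equation}
\|\mathsf{N}(y)-\mathsf{N}(y')\|\leqslant
C(\|y\|+\|y'\|)\|y-y'\|.
\end{equation}
The real-linear operator $\mathsf{L}$ is the sum of the
skew-adjoint operator $-v\partial_{x}+\tfrac{i}{2}\partial_{x}^{2}$
and the linearized Poisson term, which is compact. For such an
operator, the spectrum to the right of any line
$\mathrm{Re}\,z=\gamma'>0$ consists of finitely many eigenvalues of
finite multiplicity. If none lies on the line, the evolution on the
complementary invariant subspace is $O(\mathrm{e}^{\gamma't})$
\cite{Engel2000}. At each wave number $\kappa\neq0$ the Poisson
term has rank one and perturbation determinant
$1-H^{2}\Delta(\Omega,\kappa)$. The growing eigenvalues
$z=-i\Omega$ are therefore given, with their multiplicities, by eq.
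(\ref{disp}).

It follows that
$\|\mathrm{e}^{t\mathsf{L}}\|\leqslant C\mathrm{e}^{\gamma_{H}t}$
for $t\geqslant0$. Also $y_{0}=y_{1}+y_{2}$, where $y_{1}\neq0$
belongs to the dominant mode and
$\|\mathrm{e}^{t\mathsf{L}}y_{2}\|\leqslant C\mathrm{e}^{\gamma't}$
with some $0<\gamma'<\gamma_{H}$. By eqs. (\ref{approx}) and
(\ref{early}), the solution $\hat{y}$ found in (i) is the exact
linear mode plus $O(\mathrm{e}^{2\gamma_{H}t})$. We shift $x$ and
choose the initial time $s$, with
$\mathrm{e}^{\gamma_{H}s}\propto\alpha$, so that $\alpha y_{1}$
equals this linear mode at $t=s$. Duhamel's formula and a
continuity argument give $\|y\|\leqslant C\mathrm{e}^{\gamma_{H}t}$
up to a time $t_{1}<0$ independent of $\alpha$. On this interval
$\xi=\mathrm{e}^{-\gamma_{H}t}\|y-\hat{y}\|$ satisfies
\begin{gather}
\xi(t)\leqslant C\mathrm{e}^{-(\gamma_{H}-\gamma')(t-s)}+C\alpha
\nonumber\\
+C\int_{s}^{t}\mathrm{e}^{\gamma_{H}t'}\xi(t')\,dt'.
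\end{gather}
Gronwall's inequality yields
$\xi(t_{1})=O(\alpha^{1-\gamma'/\gamma_{H}})\rightarrow0$.
Continuous dependence on the data extends the convergence to any
bounded time interval, and convergence of $y$ in $L^{2}$ implies
uniform convergence of $U$. This proves (ii).

\section{Conclusions}
We have solved the nonlinear stage of the two-stream instability in
the strongly quantum limit. Two cold streams obey the focusing NLS
equation at any amplitude, and both singular solutions of the ENS
equation are replaced by regular breathers. For a general velocity
distribution, each unstable mode continues to the solution
(\ref{breather}) and saturates at the level (\ref{saturation}). For
simple nonresonant modes we have proved that the full model follows
this solution from the linear stage until a time of order $\ln H$
after the peak, and that generic weak perturbations select it when
the mode is dominant. The error bounds concern one-dimensional
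periodic solutions of the collisionless mean-field model. They do
not cover the localized breather (\ref{KM}), later recurrences, or
the regime $H\lesssim1$.

\begin{thebibliography}{99}

\bibitem{Haas2000} Haas F., Manfredi G. and Feix M.,
\textit{Phys. Rev. E}, \textbf{62} (2000) 2763.

\bibitem{Haas2001} Haas F., Manfredi G. and Goedert J.,
\textit{Phys. Rev. E}, \textbf{64} (2001) 026413.

\bibitem{Anderson2002} Anderson D., Hall B., Lisak M. and Marklund
M., \textit{Phys. Rev. E}, \textbf{65} (2002) 046417.

\bibitem{Haas2009} Haas F., Bret A. and Shukla P. K.,
\textit{Phys. Rev. E}, \textbf{80} (2009) 066407.

\bibitem{HaasShukla2008} Haas F. and Shukla P. K.,
arXiv:0807.3941 (2008).

\bibitem{Haas2008} Haas F., Eliasson B., Shukla P. K. and Manfredi
G., arXiv:0809.3347 (2008).

\bibitem{Christlieb2026} Christlieb A., Gong S., Padilla-Gomez
F. A. and Qiu J.-M., arXiv:2606.20234 (2026).

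\bibitem{Lashkin2020} Lashkin V. M., \textit{Blow-up solitons at
the nonlinear stage of the two-stream instability in quantum
plasmas}, arXiv:2007.15694 (2020).

\bibitem{Lamacraft2008} Lamacraft A., \textit{Phys. Rev. A},
\textbf{77} (2008) 063622.

\bibitem{Chern2016} Chern A., Kn\"{o}ppel F., Pinkall U.,
Schr\"{o}der P. and Wei{\ss}mann S., \textit{ACM Trans. Graph.},
\textbf{35} (2016) 77.

\bibitem{Hasimoto1972} Hasimoto H., \textit{J. Fluid Mech.},
\textbf{51} (1972) 477.

\bibitem{Lakshmanan1977} Lakshmanan M., \textit{Phys. Lett. A},
\textbf{61} (1977) 53; Zakharov V. E. and Takhtajan L. A.,
\textit{Theor. Math. Phys.}, \textbf{38} (1979) 17.

\bibitem{Akhmediev1986} Akhmediev N. N. and Korneev V. I.,
\textit{Theor. Math. Phys.}, \textbf{69} (1986) 1089.

\bibitem{Kuznetsov1977} Kuznetsov E. A., \textit{Sov. Phys. Dokl.},
\textbf{22} (1977) 507; Ma Y.-C., \textit{Stud. Appl. Math.},
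\textbf{60} (1979) 43.

\bibitem{Rahul2020} Rahul O. R. and Murugesh S.,
arXiv:2003.03148 (2020).

\bibitem{Dubrovin1988} Dubrovin B. A., Malanyuk T. M., Krichever
I. M. and Makhankov V. G., \textit{Sov. J. Part. Nucl.},
\textbf{19} (1988) 252.

\bibitem{Brenier2000} Brenier Y., \textit{Commun. Partial Differ.
Equ.}, \textbf{25} (2000) 737.

\bibitem{Puel2002} Puel M., \textit{Commun. Partial Differ. Equ.},
\textbf{27} (2002) 2311.

\bibitem{Grenier2000} Grenier E., \textit{Commun. Pure Appl.
Math.}, \textbf{53} (2000) 1067.

\bibitem{Zakharov1972} Zakharov V. E. and Shabat A. B.,
\textit{Sov. Phys. JETP}, \textbf{34} (1972) 62.

\bibitem{Hirota2004} Hirota R., \textit{The Direct Method in
Soliton Theory} (Cambridge University Press) 2004.

\bibitem{Engel2000} Engel K.-J. and Nagel R., \textit{One-Parameter
Semigroups for Linear Evolution Equations} (Springer) 2000, sects.
IV.2 and V.3.

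\end{thebibliography}

\end{document}
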